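# Existence, multiplicity and velocities of sources in coupled CGL equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting arguments predict that the sources of the coupled complex Ginzburg–Landau (CGL) equations form a discrete set with a stationary, symmetric member. They cannot show that any source exists. We prove existence without assuming weak dispersion or proximity to a threshold. We consider sources in which the suppressed mode has a steep tail, which is automatic when the modes suppress each other. For almost all coefficients, stationary symmetric sources exist if and only if $\varepsilon>\varepsilon_c=s_0^2/(4+4c_1^2)$. For all coefficients with $c_1+c_2\ne0$, the same holds apart from a discrete set of $\varepsilon$. There are then infinitely many symmetric sources. There are also isolated drifting sources whose velocities are dense in an explicit interval, which is optimal for $\varepsilon<4\varepsilon_c$. All sufficiently wide members of these families are linearly unstable.

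## 1 Introduction

When an extended system with left-right symmetry undergoes an oscillatory instability, waves can set in traveling either way [2]. If the two kinds of waves compete, the system divides into domains bounded by sources and sinks. The sources are particularly important, because they fix the wavenumber of the adjacent domains.

Van Hecke, Storm and van Saarloos [1] analyzed these structures by counting dimensions of stable and unstable manifolds. Their main conclusion was that sources form a discrete set, and that a stationary symmetric one should be expected whatever the coefficients. They stressed that counting does not prove existence. It also leaves open how large the discrete set is.

The goal of this paper is to answer both questions. The arguments are analytical throughout.

### 1.1 The coupled complex Ginzburg–Landau equations

With the conventions of [1], the amplitudes of the right- and left-traveling waves obey

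$$
\begin{aligned}
(\partial_t+s_0\partial_x)A_R&=\varepsilon A_R+(1+ic_1)\partial_x^2A_R-(1-ic_3)|A_R|^2A_R-g_2(1-ic_2)|A_L|^2A_R,\\
(\partial_t-s_0\partial_x)A_L&=\varepsilon A_L+(1+ic_1)\partial_x^2A_L-(1-ic_3)|A_L|^2A_L-g_2(1-ic_2)|A_R|^2A_L.
\end{aligned}\tag{1}
$$

We take $s_0>0$ and $g_2>0$, and abbreviate

$$
D=1+ic_1,\qquad \gamma=\frac{1-ic_3}{D},\qquad \delta=\frac{g_2(1-ic_2)}{D},\qquad \varepsilon_c=\frac{s_0^2}{4|D|^2}.
$$

Subscripts $r,i$ on $\gamma,\delta$ denote real and imaginary parts. Thus $\gamma_i=-(c_1+c_3)/|D|^2$ and $\delta_i=-g_2(c_1+c_2)/|D|^2$.

### 1.2 Historical perspective

#### 1.2.1 Earlier work on sources

Coullet, Frisch and Plaza [3] predicted the threshold $\varepsilon_c$, and Pastur et al. [4] observed a corresponding transition. In [1] the threshold was explained by viewing a wide source as a pair of fronts, and our construction starts from that picture. The authors of [1] allowed for multiple and moving sources. Numerically they found one case with two sources, one of them anomalous.

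Explicit solutions are known perturbatively near the real equations [5], and in closed form when the coefficients obey special relations [6,7]. Sandstede and Scheel [8] gave the counting of defects a rigorous basis in general oscillatory media. We know of no published existence theorem for sources of (1) at general coefficients.

#### 1.2.2 Earlier work on fronts

The closest rigorous work is that of Goh and Scheel [9] on the single CGL equation with a moving trigger, a problem related to the nonlinear global modes of [10]. They obtained a countable family of fronts near the onset of absolute instability. They assumed that a generic free front exists, and verified this for small $|c_1+c_3|$. From them we take the idea of matching two exponentials at the frequency where their spatial growth rates coincide. Here a monotone quantity supplies the fronts for arbitrary dispersion, and analytic continuation takes us away from onset.

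The identity in section 3.2 is a stationary version of the weighted energy estimate of Ebert, Spruijt and van Saarloos [11], who follow Collet and Eckmann. The instability mechanism in section 5 is the accumulation of eigenvalues on the absolute spectrum [12].

### 1.3 Outline

Section 2 defines sources. Section 3 states the main results and derives them from a matching condition. Section 4 gives the selected frequencies and velocities, section 5 treats stability, and section 6 lists open problems. The technical proofs are in appendices A–C.

## 2 Definition of sources

A coherent structure is a solution $A_j=e^{-i\omega_jt}\hat A_j(\xi)$, where $\xi=x-vt$ and $j=R,L$. Put $s_R=s_0-v$, $s_L=s_0+v$ and

$$
\mu_j=\frac{s_j}{2|D|^2},\qquad K_j=\varepsilon-\frac{s_j^2}{4|D|^2},\qquad \nu_j=\omega_j-c_1(2K_j-\varepsilon),\qquad k_j^2=K_j+\frac{i\nu_j}{D}.\tag{2}
$$

The substitution $\hat A_R=e^{s_R\xi/2D}u_R$, $\hat A_L=e^{-s_L\xi/2D}u_L$ turns (1) into

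$$
u_j''+k_j^2u_j=\big(\gamma|\hat A_j|^2+\delta|\hat A_{j'}|^2\big)u_j,\tag{3}
$$

where $j'$ is the other mode.

We call a coherent structure a **source** if it has two properties.

- $\hat A_R$ approaches a nonzero plane wave as $\xi\to+\infty$, and $\hat A_L$ does so as $\xi\to-\infty$. Both group velocities point outward in the co-moving frame.
- At its other end each $\hat A_j$ tends to zero, and its tail is *steep*: $|\hat A_j|=O(e^{-\kappa|\xi|})$ for some $\kappa>\mu_j$.

This is the normal arrangement of the modes in [1]. Steepness is automatic in the regime of mutual suppression on which [1] concentrates, where $\varepsilon_{\rm eff}=\varepsilon-g_2a^2<0$ for each emitted amplitude $a$.

Indeed, by Perron's theorem on asymptotically constant linear equations, the decay rate is the real part of a root of $Dz^2-s_jz+\varepsilon_{\rm eff}+i\omega'=0$, with $\omega'$ real. For $\varepsilon_{\rm eff}<0$ no root is imaginary. Letting $\varepsilon_{\rm eff}\to-\infty$ shows that the real parts have opposite signs. Their sum is $2\mu_j$, so the positive one exceeds $\mu_j$.

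A source is *stationary and symmetric* if $v=0$, $\omega_R=\omega_L$ and $\hat A_L(\xi)=\hat A_R(-\xi)$. It is *isolated* if, up to translations and phase rotations, no other source has nearby $(v,\omega_R,\omega_L)$ and a nearby orbit.

## 3 Coherent structures; existence and multiplicity of sources

### 3.1 Summary of results

**Theorem 1.** *For all coefficients, sources can exist only if $\varepsilon>\varepsilon_c$. Every source satisfies*

$$
|v|<v_{\max}=s_0\big(\sqrt{\varepsilon/\varepsilon_c}-1\big).\tag{4}
$$

Our main result is the converse. Let $v_1=\min(s_0,v_{\max})$.

**Theorem 2.** *Let $c_1+c_2\ne0$. There is a set $E\subset(\varepsilon_c,\infty)$ without finite accumulation points, and empty for Lebesgue-almost every $(c_1,c_2,c_3,g_2)$, such that for every $\varepsilon>\varepsilon_c$ outside $E$:*

- **(a)** *There are infinitely many stationary symmetric sources.*
- **(b)** *The velocities of the isolated sources are dense in $(-v_1,v_1)$.*

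*If $\varepsilon_c<\varepsilon<4\varepsilon_c$, then (b) holds even for $\varepsilon\in E$, and the closure of the set of source velocities is exactly $[-v_{\max},v_{\max}]$.*

The widths of the sources in (a) tend to infinity. The squared amplitude and the wavenumber emitted to the right tend to $a_*^2$ and $q_*$, where $a_*^2$ is the positive root of

$$
\frac{(c_1+c_3)^2}{4\varepsilon_c}a_*^4+(1-c_1c_3)a_*^2=(1+c_1^2)\varepsilon-c_1^2\varepsilon_c,
\qquad q_*=\frac{(c_1+c_3)a_*^2-2c_1\varepsilon_c}{s_0}.\tag{5}
$$

The wide symmetric sources therefore lie in the regime of mutual suppression whenever $g_2a_*^2>\varepsilon$. For the coefficients in section 4.2 of [1] ($c_1=c_3=0.5$, $c_2=0$, $g_2=2$, $s_0=1$), this condition reads $5\varepsilon^2-14\varepsilon+0.8<0$. It holds from $\varepsilon_c=0.2$ up to $\varepsilon\approx2.74$.

### 3.2 The threshold and the velocity bound

To prove Theorem 1, take the mode with $s_j=s_0+|v|$. Then $u_j$ decays exponentially at one end because $\hat A_j$ is bounded, and at the other by steepness. By (3), so do its derivatives. Multiply (3) by $D\bar u_j$, integrate, and take the real part:

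$$
K_j\int|u_j|^2=\int|u_j'|^2+\int\big(|\hat A_j|^2+g_2|\hat A_{j'}|^2\big)|u_j|^2>0.
$$

Hence $K_j>0$, which gives $\varepsilon>\varepsilon_c$ and (4). ∎

### 3.3 Sources as bound states of two fronts

From now on $c_1+c_2\neq0$. We place two fronts at $\xi=\pm\ell/2$, with $\ell$ large. On the right half we use $r=\xi-\ell/2$ and write

$$
\hat A_R=e^{s_Rr/2D}u(r),\qquad \hat A_L=\sqrt\tau\,e^{-s_Lr/2D}w(r).
$$

On the left half we use $r=-\xi-\ell/2$ and exchange $R$ and $L$. With tildes marking the parameters of the suppressed mode, each half obeys

$$
\begin{gathered}
u''+k^2u=(\gamma V+\delta W)u,\qquad w''+\tilde k^2w=(\delta V+\gamma W)w,\\
V=e^{2\mu r}|u|^2,\qquad W=\tau e^{-2\tilde\mu r}|w|^2.
\end{gathered}\tag{6}
$$

Between the fronts these equations are almost linear. We describe the solution there by

$$
Z(r)=\Big(e^{\mp ikr}(u'\pm iku),\ e^{\mp i\tilde kr}(w'\pm i\tilde kw)\Big)\in\mathbb C^4.\tag{7}
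$$

**Proposition.** *Fix a base point with $\mu,\tilde\mu>0$ and real $k,\tilde k\ge0$. For nearby parameters, with $k,\tilde k$ complex, and small $\tau\ge0$, there is a family of solutions of (6) with the following properties.*

1. *As $r\to+\infty$ they behave as required of a source. Up to symmetries, every nearby orbit with this behavior belongs to the family.*
2. *For $\tau=0$, $Z(r)$ has a limit $(\alpha_\pm,\beta_\pm)$ as $r\to-\infty$, real-analytic in the parameters. If $k=0$, both $\alpha_\pm$ are nonzero. If $\tilde k=0$, both $\beta_\pm$ are nonzero.*
3. *Suppose $k,\tilde k>0$ at the base point, and let $\tau=be^{-2\tilde\mu\ell}$ with $b\ge0$ bounded. Then, for some $\sigma>0$,*
$$Z(-\ell/2)=(\alpha_\pm,\beta_\pm)+O(e^{-\sigma\ell}).$$
*The error bound also holds for first derivatives with respect to the parameters, $b$ and $\ell$.*

The proof is in appendices A and B.1. The family is normalized locally in the parameters. Changing the normalization multiplies $\alpha_\pm,\beta_\pm$ by nonzero factors, so their zero sets are defined globally.

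Mode $j$ is dominant in one half, which supplies $\alpha^j_\pm$. It is suppressed in the other half, which supplies $\beta^j_\pm$, and there we put $\tau=b_je^{-2\mu_j\ell}$. Hats will denote the corresponding components of $Z(-\ell/2)$.

The phase of each mode in each half is arbitrary. The two pieces of mode $j$ therefore join smoothly at $\xi=0$ exactly when $u=Cw$ and $u'=-Cw'$ at $r=-\ell/2$, for some $C$ with $|C|^2=b_j$. By (7), this means $\hat\alpha_\pm^j=-C\hat\beta^j_\mp e^{\pm ik_j\ell}$. If the four numbers are nonzero, taking their ratio and product gives the equivalent conditions

$$
e^{2ik_j\ell}=\hat{\mathcal R}_j:=\frac{\hat\alpha^j_+\hat\beta^j_+}{\hat\alpha^j_-\hat\beta^j_-},\qquad
b_j=\hat{\mathcal T}_j:=\left|\frac{\hat\alpha^j_+\hat\alpha^j_-}{\hat\beta^j_+\hat\beta^j_-}\right|,\qquad j=R,L.\tag{8}
$$

These are six real equations for $(v,\nu_R,\nu_L,\ell,b_R,b_L)$, and each solution is a source. We write $\mathcal R_j,\mathcal T_j$ for the same expressions without hats.

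### 3.4 Multiple discrete sources

Let $\varepsilon>\varepsilon_c$. For $|v|<v_1$, all $\mu_j$ and $K_j$ are positive. Call $v_0$ in this interval *regular* if all eight numbers $\alpha^j_\pm,\beta^j_\pm$ are nonzero at $v=v_0$, $\nu_R=\nu_L=0$.

**Sources near a regular velocity.** Locally write $\mathcal R_j=e^{2i\theta_j}$ with $\theta_j$ complex. The first condition in (8) becomes

$$
k_j\ell=\pi n_j+\theta_j+O(e^{-\sigma\ell}),\qquad n_j\in\mathbb Z.\tag{9}
$$

Put $\ell=\pi n_R/p$. Let $n_R\to\infty$ with $n_L/n_R\to\rho:=\sqrt{K_L(v_0)/K_R(v_0)}$. After dividing (9) by $\ell$, the six equations converge in $C^1$ to

$$
k_R-p=0,\qquad k_L-\rho p=0,\qquad b_j-\mathcal T_j=0.
$$

This system has the solution $v=v_0$, $\nu_j=0$, $p=\sqrt{K_R(v_0)}$, $b_j=\mathcal T_j>0$. Its Jacobian there is block triangular, because $\operatorname{Im}k_j=0$ for all $v$ when $\nu_j=0$. The three diagonal blocks are invertible:

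- The imaginary parts give $\partial\operatorname{Im}k_j/\partial\nu_j=1/(2|D|^2\sqrt{K_j})$.
- The real parts, as functions of $(v,p)$, have determinant $-\rho\mu_R/(2\sqrt{K_R})-\mu_L/(2\sqrt{K_L})<0$.
- The last two equations give the identity in $(b_R,b_L)$.

By the inverse function theorem, a fixed neighborhood contains exactly one solution for each pair with $n_R$ large and $n_L/n_R$ close to $\rho$. By part 1 of the Proposition, this source is isolated. Its velocity tends to $v_0$ in the limit above. Both amplitudes are small on an interval of length $\ell-O(1)$, so infinitely many of these sources are distinct.

If $v_0=0$ and $n_R=n_L=n$, the equations are invariant under $v\to-v$, $R\leftrightarrow L$. Uniqueness then forces the source to be stationary and symmetric.

**The exceptional set.** At $v=\nu_j=0$ we have $k=\tilde k=\sqrt{\varepsilon-\varepsilon_c}$. The product $\alpha_+\alpha_-\beta_+\beta_-$ is analytic in this variable on $[0,\infty)$, and is nonzero at $0$. The set $E_0$ of $\varepsilon$ at which it vanishes therefore has no finite accumulation point. We have proved (a) for $\varepsilon\notin E_0$.

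Let $E\subset E_0$ consist of those $\varepsilon$ for which, at $v=0$ and $\nu_R=\nu_L=\nu$, either

- $\beta_+\beta_-=0$ at $\nu=0$, or
- $\alpha_+\alpha_-=0$ for all small $\nu$.

Appendix B.2 proves (a) on $E_0\setminus E$. Appendix B.3 shows that $E$ is empty for almost all coefficients.

**Density of the regular velocities.** By rescaling (6), the vanishing of $\alpha^j_\pm$ depends on $v$ only through $k_j/\mu_j$. Its zeros in that variable are discrete, by the argument just given. At $\nu_j=0$, the quantity $k_j^2/\mu_j^2=\varepsilon/\mu_j^2-|D|^2$ is strictly monotone in $v$. Hence the $\alpha^j_\pm$ have isolated zeros in $(-v_1,v_1)$.

The $\beta^j_\pm$ are analytic in $v$, so it suffices to find one point where each is nonzero. For $\varepsilon\notin E$, take $v=0$.

For $\varepsilon<4\varepsilon_c$ we have $v_1=v_{\max}<s_0$. As $v\downarrow-v_{\max}$, $k_R$ tends to zero while $\mu_R,\mu_L,K_L$ have positive limits. Part 2 of the Proposition gives $\beta^R_\pm\ne0$ near this endpoint, and the other endpoint serves for $\beta^L_\pm$.

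In both cases the regular velocities are dense, which proves (b). The last assertion of Theorem 2 follows with Theorem 1. ∎

## 4 Scaling properties of wide sources

Equation (9) gives $\nu_j=O(1/n_R)$. Dividing the two conditions shows that the integers fix the velocity through

$$
\frac{4(1+c_1^2)\varepsilon-(s_0+v)^2}{4(1+c_1^2)\varepsilon-(s_0-v)^2}=\frac{n_L^2}{n_R^2}+O(1/n_R).\tag{10}
$$

For the symmetric sources with $\varepsilon\notin E_0$, put $K=\varepsilon-\varepsilon_c$ and expand $k=\sqrt K+(c_1+i)\nu/(2|D|^2\sqrt K)+O(\nu^2)$. Then (9) gives

$$
\ell_n=\frac{\pi n}{\sqrt{\varepsilon-\varepsilon_c}}+O(1),\qquad
\omega_n=c_1(\varepsilon-2\varepsilon_c)-\frac{(1+c_1^2)(\varepsilon-\varepsilon_c)}{\pi n}\ln|\mathcal R|+O(n^{-2}),\tag{11}
$$

with $\mathcal R$ evaluated at $\nu=0$.

The sign of the correction follows from a flux balance. For $\tau=\nu=0$ we have $(\operatorname{Im}\bar uu')'=\gamma_iV|u|^2$, and similarly for $w$. Integration over the line yields

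$$
|\alpha_+|^2-|\alpha_-|^2=-4k\gamma_i\int V|u|^2,\qquad
|\beta_+|^2-|\beta_-|^2=-4k\delta_i\int V|w|^2.
$$

If $(c_1+c_2)(c_1+c_3)\ge0$, then $\ln|\mathcal R|$ is nonzero and has the sign of $c_1+c_2$. The frequency is a function of the emitted wavenumber. In this case, therefore, the symmetric sources select *infinitely many different wavenumbers* at the same parameter values.

## 5 Dynamical properties of wide sources

**Theorem 3.** *Take a sequence of the sources constructed above, with $\ell\to\infty$ and with parameters tending to a fixed base point. All but finitely many are linearly unstable. More precisely, either one of the limiting far-field states is unstable, or the number of eigenvalues with positive real part, counted with multiplicity, is at least a positive constant times $\ell$.*

The cause is the long core, in which the absolutely unstable state $A_R=A_L=0$ is exposed. Appendix C gives the proof.

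## 6 Outlook and open problems

### 6.1 Experimental implications

The bound (4) constrains every source in the sense of section 2, and involves only linear coefficients. The observation of a single source in simulations must be explained by stability, since the discrete set is infinite. By Theorem 3, the very wide sources cannot account for the spread of source frequencies reported in [13].

### 6.2 Open problems

- *Stable sources.* We have not shown that a stable source exists, nor followed the narrowest source to large $\varepsilon/\varepsilon_c$.
- *Exceptional parameters.* We do not know whether existence ever fails on $E$. The construction uses $c_1+c_2\ne0$ only to ensure $\operatorname{Re}\tilde y_\infty>0$ in appendix A.1.
- *Other sources.* Existence for $s_0\le|v|<v_{\max}$ remains open, as does that of the anomalous sources of [1].

## Appendix A. Fronts and their tails

### A.1 The flow equations and their fixed point

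Following [1,14], we use logarithmic derivatives, $y=-u'/u$ and $\tilde y=-w'/w$. Then (6) becomes

$$
\begin{aligned}
V'&=2(\mu-\operatorname{Re}y)V,& y'&=y^2+k^2-\gamma V-\delta W,\\
W'&=-2(\tilde\mu+\operatorname{Re}\tilde y)W,& \tilde y'&=\tilde y^2+\tilde k^2-\delta V-\gamma W.
\end{aligned}
$$

At the base point put $c=\gamma_i/2\mu$ and

$$f(V)=\mu^2+k^2-\gamma_rV-c^2V^2.$$

We have $f(0)>0$, and $c=0$ implies $\gamma=1$. Thus $f$ has exactly one positive root $V_\infty$, and $f'(V_\infty)<0$. The flow has the fixed point

$$
V=V_\infty,\qquad y=\mu+icV_\infty,\qquad W=0,\qquad \tilde y=\tilde y_\infty=\sqrt{\delta V_\infty-\tilde k^2}.
$$

Since $\delta_i\neq0$, we may take $\operatorname{Re}\tilde y_\infty>0$. This makes the suppressed tail steep.

The emitted wavenumber is $q=-c_1\mu-cV_\infty$. With $s=2|D|^2\mu$, the outward group velocity is

$$s+2(c_1+c_3)q=-sf'(V_\infty)>0.$$

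For $v=0$, the formulas for $V_\infty$ and $q$ give (5).

The linearization is block triangular. The $W$ block is stable and the $\tilde y$ block is unstable. The $(V,y)$ block has characteristic polynomial

$$
z^3-4\mu z^2+(4\mu^2+4c^2V_\infty^2-2\gamma_rV_\infty)z-4\mu V_\infty f'(V_\infty).
$$

Its constant term is positive, so it has a negative root. The other two roots have positive sum and product, hence positive real parts. The stable eigenvector has a nonzero $V$ component, because the $y$ block alone has eigenvalues with real part $2\mu$.

The fixed point is therefore hyperbolic. Its two-dimensional local stable manifold is a graph over $(V,W)$ and depends analytically on the parameters. Fix a small $d>0$. We define the family by starting on this manifold with

$$V(0)=V_\infty-d,\qquad W(0)=\tau,\qquad u(0)>0,\qquad w(0)=1.$$

This proves part 1 of the Proposition.

### A.2 A monotone quantity

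At the base point, with $\tau=0$, the function $\phi=e^{\mu r}u$ satisfies

$$
\phi''-2\mu\phi'+(\mu^2+k^2)\phi=\gamma V\phi,\qquad V=|\phi|^2.\tag{A.1}
$$

We show that it exists for all $r$ and that $(\phi,\phi')\to0$ as $r\to-\infty$.

For any nonzero solution bounded at $+\infty$, define $M>0$ by

$$
M^2=2\mu\int_r^\infty e^{-2\mu(r'-r)}V(r')^2\,dr',\qquad\text{so that}\qquad (M^2)'=2\mu(M^2-V^2).
$$

The current $J=\operatorname{Im}(\phi\bar\phi')$ obeys $J'=2\mu(J-cV^2)$ and is bounded at $+\infty$. Hence $J=cM^2$.

If $c\neq0$, then $\phi$ never vanishes, and with $a=|\phi|$ we have $|\phi'|^2=a'^2+c^2M^4/V$. If $c=0$, we may take $\phi$ real. We then put $a=\phi$ and omit all terms containing $c$. Set

$$
H=|\phi'|^2+(\mu^2+k^2)V-\tfrac12\gamma_rV^2-\tfrac43c^2M^3.
$$

By (A.1), the first three terms have derivative $4\mu|\phi'|^2-2\gamma_iVJ$. Also $(M^3)'=3\mu M(M^2-V^2)$. Therefore

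$$
H'=4\mu\left[a'^2+c^2\,\frac{M(M+V)(M-V)^2}{V}\right]\ge0.\tag{A.2}
$$

With $F(V)=\int_0^Vf$, we also have

$$
H=a'^2+F(V)+c^2\,\frac{(M-V)^2(3M^2+2MV+V^2)}{3V}\ \ge\ F(V).\tag{A.3}
$$

On our orbit $V$ is not eventually constant, so $H(r)<H(+\infty)=F(V_\infty)$. By (A.3), $V$ never equals $V_\infty$. Hence $V<V_\infty$ and $M<V_\infty$. The bound on $H$ then bounds $\phi'$, so the solution is global and bounded.

Any sequence of translates toward $-\infty$ has a subsequence converging locally uniformly to a bounded entire solution. The functions $M$ converge as well, by dominated convergence. On the limit, $H$ is a constant smaller than $F(V_\infty)$.

If the limit were nonzero, (A.2) would make $V$ a positive constant. Then $M=V$ and $J=cV^2$, and (A.1) gives $f(V)=0$. This forces $H=F(V_\infty)$, a contradiction. So every such limit is zero.

### A.3 The tail coefficients

At the origin, all eigenvalues of (A.1) have real part equal to the base value $\mu_0$ of $\mu$. The origin thus attracts backward in $r$.

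Complexify the real and imaginary parts of the unknowns and parameters. By A.2 and stability by linearization, each small $\eta>0$ has a complex neighborhood of the base point on which

$$|\phi|+|\phi'|\le Ce^{(\mu_0-\eta)r},\qquad r\le0.$$

Shrinking the neighborhood, $u$ and $w$ grow at most like $e^{2\eta|r|}$. For $w$ this follows from variation of constants, since $V$ decays exponentially. At $\tau=0$,

$$Z'=\big(e^{\mp ikr}\gamma Vu,\ e^{\mp i\tilde kr}\delta Vw\big).$$

Hence $Z$ converges exponentially as $r\to-\infty$, uniformly on the complex neighborhood. Its limit is analytic, and its parameter derivatives converge too.

For $k=0$ we have $\alpha_+=\alpha_-=u'(-\infty)$. If this vanished, $u'$ would decay exponentially and $u$ would be bounded at $-\infty$. Integration by parts would give

$$\int|u'|^2+\gamma\int V|u|^2=0.$$

After multiplication by $D$, the left side has positive real part, which is impossible. The same argument applies to $w$ when $\tilde k=0$, since $\operatorname{Re}(D\delta)=g_2>0$. This proves part 2.

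For $\tau=0$, another choice of $d$ only translates the front, rotates its phase and rescales $w$. This multiplies $\alpha_\pm,\beta_\pm$ by nonzero factors, as claimed in section 3.3.

## Appendix B. Details of the matching

### B.1 The region between the fronts

For $k,\tilde k\ne0$, equations (6) take the form

$$Z'=N_0(r,Z)+\tau N_1(r,Z),$$

with $N_0,N_1$ cubic in $Z,\bar Z$. Up to a smooth function of the parameters, each coefficient of $N_0$ is $e^{2\mu r}$ times four factors chosen from $e^{\pm ikr}$, $e^{\pm i\tilde kr}$ and their conjugates. For $N_1$, replace $e^{2\mu r}$ by $e^{-2\tilde\mu r}$.

Let $2\sigma=\min(\mu,\tilde\mu)$ at the base point. Near that point $\operatorname{Im}k$ and $\operatorname{Im}\tilde k$ are as small as we wish. For bounded $Z$ and $-\ell/2\le r\le0$, it follows that

$$N_0=O(e^{2\sigma r}),\qquad \tau N_1=O(e^{-3\sigma\ell/2}).$$

The same bounds hold for first and second derivatives with respect to $Z$, the parameters, $b$ and $\ell$, since differentiation adds only powers of $r$ and $\ell$.

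Let $Z^0$ be the solution for $\tau=0$. It is bounded by A.3, and $Z(0)-Z^0(0)=O(\tau)$. The Lipschitz constant of $N_0$ is integrable on $r\le0$. Gronwall's inequality therefore keeps $Z$ bounded and gives $Z-Z^0=O(\ell e^{-3\sigma\ell/2})$ on the whole interval. Applied to the variational equations, it gives the same estimate for first derivatives.

Finally, $Z^0(-\ell/2)-Z^0(-\infty)=O(e^{-\sigma\ell})$, also with first derivatives. This proves part 3.

### B.2 Symmetric sources when one coefficient vanishes

Let $\varepsilon\in E_0\setminus E$. Impose $v=0$, $\nu_R=\nu_L=\nu$ and $b_R=b_L=b$, so that the two sets of conditions (8) coincide.

The coefficients $\alpha_\pm$ cannot both vanish. They are the limit of a nonzero solution of a linear system with integrable coefficients. Exactly one of them therefore vanishes at $\nu=0$, and to finite order. Thus $\mathcal T(0)=0$ and $\mathcal R=\nu^m\mathcal R_0(\nu)$, where $m$ is a nonzero integer and $\mathcal R_0(0)\ne0$.

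Replace $\ell$ by $\chi=\ell\operatorname{Re}k-\pi n$, and consider the box

$$
n^{-1}\le\nu\operatorname{sgn}m\le n^{-1/2},\qquad |\chi|\le\chi_0,\qquad 0\le b\le1.
$$

On it, all four coefficients have modulus at least a constant times $n^{-|m|}$, while the errors are exponentially small. So $\hat{\mathcal R}=\mathcal R(1+o(1))$ and $0<\hat{\mathcal T}=o(1)$. Moreover, $\arg\hat{\mathcal R}$ has a continuous branch bounded independently of large $n$. It suffices to solve

$$
2\ell\operatorname{Im}k+\ln|\hat{\mathcal R}|=0,\qquad 2\chi-\arg\hat{\mathcal R}=0,\qquad b-\hat{\mathcal T}=0.
$$

The first expression equals $(C+o(1))n\nu+m\ln|\nu|+O(1)$ with $C>0$. Its sign is $-\operatorname{sgn}m$ at $|\nu|=n^{-1}$ and $\operatorname{sgn}m$ at $|\nu|=n^{-1/2}$. The second has opposite signs at $\chi=\pm\chi_0$ if $\chi_0$ is large. The third has opposite signs at $b=0$ and $b=1$.

The Poincaré–Miranda theorem now gives a solution for every large $n$, and it has $b=\hat{\mathcal T}>0$.

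### B.3 The set $E$ is almost always empty

Rescale so that $\mu=1$. Each of the two conditions defining $E$ is relatively closed in the coefficients and $k$. The corresponding sets of coefficients are thus $\sigma$-compact, and Fubini's theorem applies.

*The condition on $\beta_\pm$.* Fix $c_1,c_3$ and normalize $w$ by $we^{\tilde y_\infty r}\to1$ as $r\to+\infty$. Since $V-V_\infty$ decays exponentially, $\beta_\pm$ are smooth in $k>0$ and holomorphic in $\delta$ on the connected slit plane $\delta V_\infty-k^2\notin(-\infty,0]$.

For real $\delta$ in this domain, $w$ is real, so $\beta_-=\bar\beta_+$. As in B.2 they cannot both vanish, and hence neither does. Every zero in $\delta$ therefore has finite order, and is a simple zero of some $\partial_\delta^m\beta_\pm$.

By the implicit function theorem, all zeros lie on countably many smooth arcs $k\mapsto\delta(k)$. Their union has zero area. Since $(c_2,g_2)\mapsto\delta$ is a diffeomorphism onto its image, the exceptional $(c_2,g_2)$ form a null set.

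*The condition on $\alpha_\pm$.* The modulus of $\gamma$ scales out of (A.1). Fix $\arg\gamma=-\arctan c_1-\arctan c_3$. Then $\alpha_+\alpha_-$ is a real-analytic function of the complex variable $k^2$ near the positive axis, with only isolated zeros on that axis.

Through each such zero it vanishes identically on at most finitely many lines, because its lowest nonzero homogeneous Taylor polynomial must vanish on each of them. By (2), varying $\nu$ moves $k^2$ in the direction $c_1+i$. So only countably many $c_1$ are exceptional for each $\arg\gamma$, and the exceptional $(c_1,c_3)$ form a null set.

## Appendix C. Unstable eigenvalues of wide sources

We use the roughness of exponential dichotomies [15]: a dichotomy persists, with nearby projections, under uniformly small changes of the coefficients. We count zeros by a potential-theoretic argument familiar from Toeplitz matrices [16].

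Linearize (1) in the co-moving, co-rotating frame, treating the perturbations and their conjugates as independent and proportional to $e^{\lambda t}$. This gives a first-order system in $\mathbb C^8$. For bounded $\lambda$, its coefficients are bounded uniformly in $\xi$ and $\ell$.

On each half-line $r\ge0$, write the perturbed dominant mode as $\hat A(1+\psi)$. The coefficients then have limits as $r\to\infty$. As $\ell\to\infty$, they converge uniformly on $r\geq0$ to those of the base point with $\tau=0$.

If a limiting far field has a Fourier mode with $\operatorname{Re}\lambda>0$, such a mode persists for large $\ell$ and gives unstable essential spectrum. Otherwise both limiting far fields are hyperbolic throughout $\operatorname{Re}\lambda>0$, with four decaying directions each. We now assume this.

Let $K=\max(K_R,K_L)$ at the base point. Choose a disc $\Omega$, with closure in $\operatorname{Re}\lambda>0$, containing $DK$ and a large real number $\lambda_0$. By roughness, the outward-decaying solutions have holomorphic bases at $\xi=\pm\ell/2$. Apart from constant phases, these can be chosen to converge uniformly on $\Omega$ to bases for the limiting problems.

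Transport the eight vectors to $\xi=0$ and call their determinant $\mathcal E_\ell(\lambda)$. This is an Evans function, whose zeros are the eigenvalues with multiplicity. The functions

$$U_\ell=\ell^{-1}\ln|\mathcal E_\ell|$$

are subharmonic and uniformly bounded above on $\Omega$.

For $\lambda$ near $\lambda_0$, rescaling $\xi$ by $\sqrt{\lambda_0}$ makes the system a uniformly small perturbation of a constant hyperbolic one. It therefore has a dichotomy on the whole line, uniformly in $\ell$. In the core, far from both fronts, its coefficients and projections approach those of the zero state.

The zero state has four pairs of spatial exponents, with half-differences $\sqrt{\lambda/D-K_j}$ and $\sqrt{\lambda/\bar D-K_j}$. Integrating the volume growth rates of the two subspaces over lengths $\ell/2$ gives, uniformly near $\lambda_0$,

$$
U_\ell\to\operatorname{Re}S,\qquad S(\lambda)=\sum_{j=R,L}\Big(\sqrt{\lambda/D-K_j}+\sqrt{\lambda/\bar D-K_j}\Big).
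$$

Suppose that along a subsequence $\mathcal E_\ell$ has only $o(\ell)$ zeros in $\Omega$. A sequence of subharmonic functions that is bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ [17, Theorem 4.1.9]. The measure $\Delta U_\ell$ is $2\pi/\ell$ times the zero-counting measure, so the limit $U$ is harmonic on $\Omega$.

The function $S$ is holomorphic for $\operatorname{Re}\lambda>K$, so $U=\operatorname{Re}S$ on that part of $\Omega$. But $|S'|\to\infty$ as $\lambda\to DK$ from the right, because the terms singular there are identical and cannot cancel. This contradicts the smoothness of $U$ at $DK$, and proves Theorem 3. ∎
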